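\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Chebyshev quadrature methods with fixed singularities]{Convergence rate of Chebyshev quadrature methods for singular integral equations with fixed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gauss--Chebyshev and Lobatto--Chebyshev methods are stable and convergent for a class of singular integral equations with generalized Cauchy kernels. No modification of the methods near the fixed singularity is needed. The class contains the equations of an edge crack normal to the boundary of a half-plane and of a crack ending perpendicularly on the interface between any two isotropic materials. The stress intensity factor at the embedded tip is computed with error $\OO(n^{-2})$ in the first case and $\OO(n^{-4\lambda})$ in the second, where $\lambda$ is the singularity exponent at the interface. We also find the leading term of the error, which shows that these exponents cannot be improved and justifies Richardson extrapolation. Graded versions of the methods attain any prescribed algebraic order.
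\end{abstract}

\maketitle

\section{Introduction}
A straight crack that ends on a free surface or on a material interface leads to an integral equation of the form
\begin{equation}\label{eq:sie}
\frac1\pi\int_0^1\big[K(x,t)+R(x,t)\big]B(t)\,dt=f(x),\quad 0<x<1,
\end{equation}
for the dislocation density $B$; see \cite{egc,hills}. Here and below singular integrals are principal values. The functions $f$ and $R$ are smooth, and $K$ is a generalized Cauchy kernel: the sum of $1/(t-x)$ and a function, homogeneous of degree $-1$, which is singular at the fixed point $x=t=0$. The standard example is the kernel of the edge crack, or notched half-plane,
\begin{equation}\label{eq:edge}
K(x,t)=\frac1{t-x}-\frac1{t+x}+\frac{6x}{(t+x)^2}-\frac{4x^2}{(t+x)^3}.
\end{equation}
The quantity most often wanted is
\begin{equation}\label{eq:sif}
\sigma=\lim_{t\to1}\sqrt{1-t}\,B(t),
\end{equation}
which is the stress intensity factor up to a constant multiple.

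The usual way to solve \eqref{eq:sie} is the Gauss--Chebyshev method of Erdogan and Gupta \cite{eg} or the Lobatto--Chebyshev method of Theocaris and Ioakimidis \cite{ti}. Both replace the equation by
\begin{equation}\label{eq:classical}
\frac1\pi\sum_j\big[K(x_k,t_j)+R(x_k,t_j)\big]b_j=f(x_k),
\end{equation}
where $\{t_j\}$ and $\{x_k\}$ are two interlacing sets of Chebyshev points and $b_j$ approximates $B(t_j)$ times a quadrature weight. The condition $\sum_jb_j=0$ is added if the crack is closed at both ends.

For $K=1/(t-x)$ the convergence of these methods is well understood \cite{gerasoulis,ps}. The proofs use the exactness of the rule for weighted polynomials and treat the rest of the kernel as a compact perturbation. A fixed singularity, however, is not a compact perturbation \cite{duduchava}, and it changes the endpoint behaviour of $B$, so that the Chebyshev weight no longer fits the solution. Necessary and sufficient conditions for the stability of related methods were obtained by Pr\"ossdorf and Rathsfeld \cite{pr} for curves with corners, by Junghanns, Kaiser and Mastroianni \cite{jkm} for polynomial collocation, and by Junghanns and Kaiser \cite{jk} for a collocation-quadrature method for the notched half-plane. Criteria of this type reduce stability to the invertibility of certain infinite matrices attached to the singular point, which then has to be verified. Other schemes have been designed for such equations in \cite{ccj,dl}. For the classical methods \eqref{eq:classical} we know of no convergence proof, even for the kernel \eqref{eq:edge}, although they have been applied to it for about fifty years.

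Our aim is to give such a proof, with sharp rates. We consider rational kernels for which $-\partial_tK$ is positive and symmetric, and we make no smallness assumption on the fixed singularity. For $R=0$ we show that the linear systems are nonsingular for every number $n$ of unknowns. We then show that $\sigma$, and the nodal values of the solution away from $t=0$, are computed with error
\[
\OO(n^{-2})\ \text{ for the edge crack},\qquad
\OO(n^{-4\lambda})\ \text{ for a crack ending on an interface},
\]
where in the second case $B(t)$ behaves like $t^{\lambda-1}$. The same rates hold for $R\ne0$ if the equation is uniquely solvable. If the points $\sin^2\varphi_j$ are replaced by $\sin^q\varphi_j$, the method remains stable and both exponents are multiplied by $q/2$.

The proof rests on two observations. The first is that, after a scaling, the differences of consecutive equations in \eqref{eq:classical} form an M-matrix. The second is that the quadrature error is produced almost entirely at the endpoint $t=0$, and that the error in the transposed system is dominated by the column sums of this matrix. The same two facts lead to an asymptotic formula for the error in $\sigma$, and hence to an extrapolation scheme.

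The paper is arranged in the following way. Section \ref{sec:comparison} introduces the kernels and proves a discrete comparison principle. Section \ref{sec:asymptotics} describes the exact solution near the endpoints, and Section \ref{sec:quadrature} estimates the quadrature errors. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:rate}. The leading error term is derived in Section \ref{sec:extrapolation}. Section \ref{sec:examples} treats the crack problems and proves sharpness, and Section \ref{sec:conclusion} closes with the questions that remain.

\section{Conditions for a discrete comparison principle}\label{sec:comparison}
It is convenient to describe a homogeneous kernel by a function of one variable.

\begin{definition}\label{def:admissible}
The kernel $K$ is \emph{admissible} if $K(x,t)=(p(x/t)-\kappa)/x$, where $p$ is a real rational function, $\kappa=p(0)\ge0$, and
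\begin{enumerate}
\item[(i)] $p(\xi)-1/(1-\xi)$ has no pole in $[0,\infty)$;
\item[(ii)] $p(\xi)+p(1/\xi)=\kappa$;
\item[(iii)] $p'(\xi)>0$ for $\xi>0$, $\xi\neq1$.
\end{enumerate}
We write $P(x,t)=p(x/t)$ and denote by $m\ge1$ the order of the zero of $p-\kappa$ at the origin.
\end{definition}

Since $-\partial_tK=t^{-2}p'(x/t)$, conditions (ii) and (iii) express that $-\partial_tK$ is symmetric and positive. The function $p$ increases from $\kappa$ to $+\infty$ on $(0,1)$ and from $-\infty$ to $0$ on $(1,\infty)$, and $p(\xi)=\OO(\xi^{-m})$ as $\xi\to\infty$. In particular $K(x,0)=-\kappa/x$. From now on $K$ is admissible.

If $\kappa=0$, the crack is open at $t=0$ and no side condition is imposed. If $\kappa>0$, we add to \eqref{eq:sie} the closure condition $\int_0^1B\,dt=0$. We assume that $f\in C^\infty[0,1]$, $R\in C^\infty([0,1]^2)$ and $R(x,0)=0$. The last assumption is no restriction when $\kappa>0$, because of the closure condition. Put $g(t)=tB(t)$ and
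\[
\cP g(x)=\int_0^1P(x,t)g(t)\frac{dt}t,\qquad
\cP^*u(t)=\int_0^1P(x,t)u(x)\frac{dx}x .
\]
In both cases the problem becomes
\begin{equation}\label{eq:problem}
\cP g(x)+x\int_0^1R(x,t)g(t)\frac{dt}t=\pi xf(x),\quad 0<x<1,
\end{equation}
and the closure condition is recovered by letting $x\to0$. Likewise, since $P(0,t)=\kappa$, the discrete closure condition is collocation at $x=0$.

Inequalities between vectors or matrices, and their absolute values, are understood entrywise.

\begin{theorem}\label{thm:comparison}
Let $0\le x_1<t_1<x_2<\dots<x_n<t_n$, with $x_1>0$ if $\kappa=0$. Define $n\times n$ matrices by
\[
\bP_{kj}=P(x_k,t_j),\qquad \bM_{kj}=\bP_{kj}-\bP_{k+1,j},\quad\text{where }\bP_{n+1,j}=0 .
\]
Then $\bP$ and $\bM$ are invertible and $\bM^{-1}\ge0$. Moreover, if $0\le\ell_1\le\dots\le\ell_n$, the solution of $\bP^Tw=\ell$ is nonnegative.
\end{theorem}
\begin{proof}
Suppose that a matrix has nonpositive off-diagonal entries, and that all its column sums or all its row sums are positive. Then it has a nonnegative inverse, as the Neumann series about its diagonal shows \cite{bp}.

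If $k<n$ and $j\ne k$, the points $x_k$ and $x_{k+1}$ lie on the same side of $t_j$, so $\bM_{kj}<0$ by (iii). Also $\bM_{nj}=P(x_n,t_j)<0$ for $j<n$. The column sums telescope:
\begin{equation}\label{eq:omega}
(\bM^T\mathbf 1)_j=\omega_j:=P(x_1,t_j)>0 .
\end{equation}
Hence $\bM^{-1}\ge0$, and $\bP$ is invertible as well.

Next let $\mathbf N_{kj}=\bP_{kj}-\bP_{k,j-1}$, with $\bP_{k0}=0$. In the same way $\mathbf N_{kj}\le0$ for $j\neq k$, and the row sums are $P(x_k,t_n)>0$. Since $(\mathbf N^Tw)_j=\ell_j-\ell_{j-1}\ge0$, with $\ell_0=0$, we obtain $w\ge0$.
\end{proof}

We shall often use summation by parts in the form
\begin{equation}\label{eq:parts}
\bP^Tw=\bM^TY,\qquad Y_k=w_1+\dots+w_k .
\end{equation}

\begin{remark}
For the Cauchy kernel, diagonal dominance of this kind is familiar from the method of discrete vortices \cite{lpv}. The theorem uses only the interlacing of the points. For $R=0$ it therefore also gives the unique solvability of Gauss--Jacobi systems with interlacing points and a closure condition, such as those in \cite{egc}.
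\end{remark}

\section{Asymptotics of the solution at the endpoints}\label{sec:asymptotics}
In this section we solve \eqref{eq:problem} for $R=0$. The tools are classical, namely the Wiener--Hopf method, which Koiter \cite{koiter} applied to the edge crack, and the weight function of Bueckner \cite{bueckner} and Rice \cite{rice}. We give proofs because we need bounds for all derivatives.

We write $g=\OO_*(t^\alpha)$ if $(t\partial_t)^ig=\OO(t^\alpha)$ as $t\to0$ for every $i\ge0$. Let $\cA^\alpha$ be the space of functions with $g=\OO_*(t^\alpha)$ and $\sqrt{1-t}\,g\in C^\infty(0,1]$, equipped with its natural seminorms. Set $\sigma(g)=\lim_{t\to1}\sqrt{1-t}\,g(t)$, in agreement with \eqref{eq:sif}. For functions on $(0,1)$ we use the Mellin transform and convolution
\[
\hat g(s)=\int_0^1g(t)t^{s-1}dt,\qquad (u*g)(t)=\int_t^1u(t/a)g(a)\frac{da}a .
\]

\subsection{The weight function}
Define
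\begin{equation}\label{eq:symbol}
\Psi(s)=\kappa-\int_0^1(\xi^s+\xi^{-s}-2)\,p'(\xi)\,d\xi,\quad |\re s|<m .
\end{equation}
By (ii) and an integration by parts,
\begin{equation}\label{eq:mellinp}
\int_0^\infty p(\xi)\xi^{s-1}d\xi=\frac{\Psi(s)}s
\end{equation}
for $0<\re s<m$, and for $|\re s|<m$ if $\kappa=0$. On $(-m,m)$ the function $\Psi$ is even, $\Psi''<0$, $\Psi(0)=\kappa$, and $\Psi\to-\infty$ at both ends. It therefore has exactly one zero $\lambda\in[0,m)$. This zero is positive and simple if $\kappa>0$, and it is a double zero at the origin if $\kappa=0$. \emph{We assume throughout that $\lambda<1$}, which is automatic if $m=1$ or $\kappa=0$.

The function $\Psi(s)/s-\pi\cot\pi s$ is the Mellin transform over $(0,\infty)$ of a rational function without poles in $[0,\infty)$. The residue theorem thus gives, for some $\delta>0$,
\begin{equation}\label{eq:symbolinfty}
\Psi(s)=\pi s\cot\pi s+\OO(e^{-\delta|\im s|}),\quad|\im s|\to\infty,
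\end{equation}
uniformly in $\re s$. Moreover, \eqref{eq:symbol} shows that $\re\Psi(s)>\Psi(\re s)$ when $\im s\ne0$. Hence there is a largest number $\lambda^*\in(\lambda,m]$ such that $\pm\lambda$ are the only zeros of $\Psi$ in $|\re s|<\lambda^*$.

\begin{lemma}\label{lem:weight}
There are $v\in\cA^\lambda$ and $v_0>0$ such that $\sigma(v)=1$, $v=v_0t^\lambda+\OO_*(t^\alpha)$ for every $\alpha<\lambda^*$, and
\begin{equation}\label{eq:factor}
\Psi(s)\hat v(s)\hat v(-s)=\pi^2 .
\end{equation}
Here $1/\hat v$ continues analytically to $\re s>-\lambda^*$, has polynomial growth in each closed half-plane contained there, vanishes at $-\lambda$, and is positive on $(-\lambda,\infty)$.
\end{lemma}
\begin{proof}
Let $\lambda<\alpha<\lambda^*$. The function
\[
\Psi_0(s)=\frac{\Psi(s)\sqrt{m^2-s^2}}{\pi(\lambda^2-s^2)}
\]
is even, analytic and zero-free in $|\re s|<\lambda^*$, and positive on the imaginary axis. By \eqref{eq:symbolinfty}, $\log\Psi_0$ has an asymptotic expansion at infinity in positive powers of $(m^2-s^2)^{-1}$. These powers are two-sided Laplace transforms of $e^{-m|y|}$ times polynomials in $|y|$. The remainder after $N$ terms is the transform of a $C^{2N}$ function which, with its derivatives, is $\OO(e^{-\alpha|y|})$. Consequently
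\[
\log\Psi_0(s)=\Theta(s)+\Theta(-s),\qquad\Theta(s)=\int_0^\infty\psi(y)e^{-sy}dy,
\]
where $\psi\in C^\infty[0,\infty)$ is real and $\psi^{(i)}(y)=\OO(e^{-\alpha y})$ for all $i\ge0$. Put
\[
\hat v(s)=\sqrt\pi\,\frac{(m+s)^{1/2}}{\lambda+s}\,e^{-\Theta(s)} .
\]
This function satisfies \eqref{eq:factor}, and $1/\hat v$ has the stated properties.

Repeated integration by parts in $\Theta$ shows that $\hat v$ has an asymptotic expansion in the powers $(s+m)^{-i-1/2}$, $i\ge0$, uniformly in $\re s\ge-\alpha$, with first coefficient $\sqrt\pi$. We invert the first $N$ terms explicitly and obtain
\[
v(e^{-y})=e^{-my}\sum_{i<N}c_iy^{i-1/2}+r_N(y),\qquad c_0=1,
\]
where $r_N\in C^{N-1}(\mathbb R)$ vanishes for $y\le0$. Moving the line of integration to $\re s=-\alpha$ gives $r_N=v_0e^{-\lambda y}+\OO(e^{-\alpha y})$, and this relation may be differentiated $N-1$ times. Here $v_0>0$ is the residue of $\hat v$ at $-\lambda$. Since $N$ is arbitrary, the lemma follows.
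\end{proof}

We record some elementary facts about convolutions, which are best seen in the variable $y=-\log t$. The convolution of $y^{-1/2}$ times a smooth function with a smooth function on $[0,\infty)$ is $y^{1/2}$ times a smooth function. Further, let $u,g$ be smooth on $(0,1)$ and integrable near $t=1$, with $u=\OO_*(t^\alpha)$, $g=\OO_*(t^{\alpha'})$ and $\alpha<\alpha'$. Then
\begin{equation}\label{eq:conv}
u*g=\OO_*(t^\alpha),\qquad t^\alpha*g=\hat g(-\alpha)t^\alpha+\OO_*(t^{\alpha'}).
\end{equation}
To differentiate here, one splits $u$ into a part supported near $t=1$, for which the derivatives are put on $g$, and a part vanishing near $t=1$.

We shall also use the Paley--Wiener theorem for distributions. If the Mellin transform of a distribution on $(0,\infty)$ continues analytically, with polynomial growth, to the left of the line on which it is defined, then the distribution vanishes on $(0,1)$.

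\begin{lemma}\label{lem:adjoint}
We have $\cP^*v=0$ on $(0,1)$. For every $\theta>\lambda$ there is $v_\theta\in\cA^\lambda$ such that $\sigma(v_\theta)=0$ and $\cP^*v_\theta=t^\theta$ on $(0,1)$.
\end{lemma}
\begin{proof}
Regard $\cP^*v$ as a distribution on $(0,\infty)$. Take its Mellin transform on a line with $-\lambda<\re s<0$ if $\kappa>0$, and with $0<\re s<\lambda^*$ if $\kappa=0$. By \eqref{eq:mellinp} and \eqref{eq:factor}, it equals
\[
-\frac{\Psi(s)}s\,\hat v(s)=-\frac{\pi^2}{s\,\hat v(-s)} .
\]
This is analytic to the left of the line, since $1/\hat v(0)=0$ when $\kappa=0$. Hence $\cP^*v=0$ on $(0,1)$. If $v$ is replaced by $v*t^\theta$, the transform is divided by $s+\theta$. It acquires a single pole, with residue $c_\theta=\pi^2/(\theta\hat v(\theta))>0$. Thus $v_\theta=c_\theta^{-1}v*t^\theta$ has the required properties.
\end{proof}

\subsection{The solution}
The behaviour of the solution at the origin is measured by the following exponent.

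\begin{definition}\label{def:mu}
Let $\mu=\lambda$ if $\kappa>0$, and let $\mu=1$ if $\kappa=0$ and $\lambda^*>1$. If $\kappa=0$ and $\lambda^*\le1$, let $\mu$ be any fixed number in $(0,\lambda^*)$.
\end{definition}

\begin{theorem}\label{thm:solution}
There is a continuous linear map $S:C^\infty[0,1]\to\cA^\mu$ such that $g=Sf$ solves $\cP g=\pi xf$ on $(0,1)$. If $\kappa>0$ or $\lambda^*>1$, then
\begin{equation}\label{eq:leading}
g=c(f)t^\mu+\OO_*(t^{\mu+\delta})
\end{equation}
for some $\delta>0$ and a linear functional $c$. We have $c(1)<0$ if $\kappa>0$, and $c(f)=-\pi f(0)/\Psi(1)$ if $\kappa=0$.
\end{theorem}
\begin{proof}
For $a>0$ let $\Phi(a)=\int_0^{\min(a,1)}v(x/a)f(x)\,dx$. For $a\le1$ this is the smooth function $a\int_0^1v(\xi)f(a\xi)\,d\xi$. Define
\begin{equation}\label{eq:solution}
g=\frac1\pi\big[\Phi(1)v-v*(t\Phi')\big],\qquad\text{so that}\qquad\hat g(s)=\frac s\pi\,\hat v(s)\hat\Phi(s).
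\end{equation}
Let $F=xf$ on $(0,1)$ and $F=0$ elsewhere. For $0<\re s<\lambda^*$, the Mellin transform of $\pi^{-1}\cP g-F$ over $(0,\infty)$ is
\begin{equation}\label{eq:defect}
\hat\Phi(s)/\hat v(-s)-\hat F(s),
\end{equation}
and this expression is analytic in $-1<\re s<\lambda^*$. For $-1<\re s<0$, Fubini's theorem gives $\int_0^\infty\Phi(a)a^{s-1}da=\hat F(s)\hat v(-s)$. So \eqref{eq:defect} coincides there with $-\hat v(-s)^{-1}\int_1^\infty\Phi(a)a^{s-1}da$, which is analytic in $\re s<0$. The growth is polynomial, and we conclude that $\cP g=\pi F$ on $(0,1)$.

The regularity at $t=1$ is clear from \eqref{eq:solution}. If $\kappa>0$, we have $t\Phi'=\OO_*(t)$ and $\lambda<1$. Then Lemma \ref{lem:weight} and \eqref{eq:conv} give \eqref{eq:leading} with
\[
c(f)=\frac{v_0}\pi\Big[\Phi(1)-\int_0^1a^{-\lambda}\Phi'(a)\,da\Big],\qquad c(1)=-\frac{\lambda v_0\hat v(1)}{\pi(1-\lambda)} .
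\]
If $\kappa=0$, we write $v=v_0+\tilde v$ and obtain $\pi g=v_0\Phi+\Phi(1)\tilde v-\tilde v*(t\Phi')$, which is $\OO_*(t^\mu)$. When $\lambda^*>1$, \eqref{eq:conv} yields \eqref{eq:leading} with
\[
\pi c(f)=-\Phi'(0)\hat v(-1)=-f(0)\hat v(1)\hat v(-1)=-\pi^2f(0)/\Psi(1).
\]
Each of these estimates involves finitely many derivatives of $f$, so $S$ is continuous.
\end{proof}

\section{Quadrature errors on staggered Chebyshev grids}\label{sec:quadrature}
\subsection{The methods}
Fix $q\ge1$ and $\varepsilon_0,\varepsilon_1\in\{0,\frac12\}$, with $\varepsilon_0=0$ if $\kappa=0$. For $n\ge2$ put
\begin{gather*}
h=\frac{\pi}{2(n-\varepsilon_0+\varepsilon_1)},\qquad\bar h=h\sqrt{q/2},\qquad a_k=k-\varepsilon_0-\tfrac12,\\
t_j=\sin^q\big((j-\varepsilon_0)h\big),\qquad x_k=\sin^q(a_kh),\qquad1\le j,k\le n .
\end{gather*}
The discrete problem is
\begin{equation}\label{eq:scheme}
\sum_{j=1}^n\big[P(x_k,t_j)+x_kR(x_k,t_j)\big]b_j=\pi x_kf(x_k),\quad1\le k\le n .
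\end{equation}

For $q=2$ these are the classical methods \eqref{eq:classical}. The choice $(\varepsilon_0,\varepsilon_1)=(\frac12,\frac12)$ is the Gauss--Chebyshev method, whose closure condition is the equation with $k=1$. The choice $(0,0)$ is the Lobatto--Chebyshev method. Its additional unknown at $t=0$ has been eliminated by the closure condition if $\kappa>0$, and does not enter \eqref{eq:classical} if $\kappa=0$. For $\kappa=0$, the choice $(0,\frac12)$ is the Gauss rule for the weight $\sqrt{t/(1-t)}$, which is the usual method for edge cracks \cite{hills}.

The approximation of $\sigma$ is
\begin{equation}\label{eq:sigman}
\sigma_n=\begin{cases}
b_n/\bar h,&\varepsilon_1=0,\\[3pt]
\dfrac{\bar h}{\pi^2}\Big(\pi f(1)-\sum_j\big[P(1,t_j)+R(1,t_j)\big]b_j\Big),&\varepsilon_1=\frac12 .
\end{cases}
\end{equation}
The first expression is the nodal value at $t_n=1$. The second recovers the endpoint value from the equation itself, as in Nystr\"om interpolation \cite{gerasoulis}. Correspondingly, we put $\ell_j=\delta_{jn}/\bar h$ if $\varepsilon_1=0$, and $\ell_j=-\bar hP(1,t_j)/\pi^2$ if $\varepsilon_1=\frac12$. In both cases $0\le\ell_1\le\dots\le\ell_n$.

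Let $\Gamma$ be one of the grids $h\mathbb Z$ and $h(\mathbb Z+\frac12)$, and let $\Gamma'$ be the other. Both are symmetric about $\pi/2$, since $\pi/h$ is an integer. For $g\in\cA^\alpha$, the function $G(\varphi)=q|\cot\varphi|\,g(\sin^q\varphi)$ is a smooth function of $\sin^2\varphi\in(0,1]$, and $G(\pi/2)=\sqrt{2q}\,\sigma(g)$. The quadrature rule behind \eqref{eq:scheme} is
\[
Q_\Gamma[g]=\frac h2\sum_{\varphi\in\Gamma\cap(0,\pi)}G(\varphi)\ \approx\ \frac12\int_0^\pi G(\varphi)\,d\varphi=\int_0^1g(t)\frac{dt}t .
\]
We denote the weighted samples of $g$ at the points $t_j$ and $x_k$ by
\[
\bar b_j(g)=hG\big((j-\varepsilon_0)h\big),\qquad\bar w_k(g)=hG(a_kh),
\]
with two exceptions: $\bar b_n(g)$ is halved, and thus equals $\bar h\sigma(g)$, if $t_n=1$; and $\bar w_1(g)=0$ if $x_1=0$.

\subsection{The errors}
The next lemma combines two known properties of the trapezoidal rule, namely its accuracy for principal values on a staggered grid \cite{sidi} and the form of its error at an algebraic endpoint singularity \cite{navot}. What we need in addition is uniformity in the position of the pole. Constants $C$ never depend on $n$ or on the indices of grid points.

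\begin{lemma}\label{lem:quadrature}
Let $\rho$ be a rational function whose only possible pole in $[0,\infty)$ is a simple pole at $1$, with residue $\rho_1$, and let $\rho(\xi)=\OO(\xi^l)$ as $\xi\to0$. Let $g\in\cA^\alpha$, where $\alpha,l\ge0$ and $\alpha+l>0$. Then $I(x)=\int_0^1\rho(t/x)g(t)\,dt/t$ extends smoothly from $(0,1)$ to $(0,1]$. For $z=ah\in\Gamma'\cap(0,\pi/2]$ and $x=\sin^qz$,
\begin{equation}\label{eq:quadrature}
Q_\Gamma[\rho(\cdot/x)g]=I(x)-\mathbf 1_{\{x=1\}}\frac{\pi^2\rho_1\sigma(g)}{\bar h}+E,\qquad|E|\le Ch^{q\alpha}a^{-ql},
\end{equation}
where $C$ is bounded by a seminorm of $g$. If moreover $g=ct^\alpha+\OO_*(t^{\alpha+\delta})$ with $\delta>0$, and $a$ is fixed, then
\begin{equation}\label{eq:limit}
\lim_{h\to0}\frac E{h^{q\alpha}}=c\lim_{i\to\infty}\Big(\sum_{0<u\in\Gamma/h}-\int_0^\infty du\Big)\chi(2^{-i}u)\,qu^{q\alpha-1}\rho(u^q/a^q).
\end{equation}
Here $\chi$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
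\end{lemma}
\begin{proof}
We may assume that $h\le\frac12$. Choose $i_0\ge1$ with $\frac12<2^{i_0}h\le1$. On $(0,\pi/2]$ use the partition of unity
\[
\chi_0=\chi\Big(\frac\varphi h\Big),\quad
\chi_i=\chi\Big(\frac\varphi{2^ih}\Big)-\chi\Big(\frac{2\varphi}{2^ih}\Big)\ \ (0<i<i_0),\quad
\chi_{i_0}=1-\chi\Big(\frac{2\varphi}{2^{i_0}h}\Big),
\]
and extend it by reflection in $\pi/2$. This splits $E$ into $E_0+\dots+E_{i_0}$, where the term containing $\sigma(g)$ is assigned to the last piece. We claim that
\begin{equation}\label{eq:pieces}
|E_i|\le C2^{-i}h^{q\alpha}a^{-ql}.
\end{equation}
Note that $t/x\asymp(\varphi/z)^q$ for $t=\sin^q\varphi$ and $\varphi\le\pi/2$, and that $a\ge\frac12$.

For $i=0$ there are boundedly many nodes, at distance at least $h/2$ from $0$ and $z$. Since $\alpha+l>0$, the sum and the integral are each $\OO(h^{q\alpha}a^{-ql})$.

Let $0<i<i_0$ and $r=2^ih$, and pass to the variable $\varphi/r$, in which the step is $2^{-i}$. The integrand becomes $r^{q\alpha}(r/z)^{ql}2^{di}$ times a function supported in $[\frac12,2]$, where the constant $d$ allows for the growth of $\rho$ at infinity. If $z\notin[r/4,4r]$, this function has uniformly bounded derivatives of every order. By Poisson summation, its trapezoidal error is a sum of Fourier transforms at nonzero multiples of $2\pi2^i$, hence $\OO(2^{-iN})$ for every $N$. If $z\in[r/4,4r]$, we have a function of the same kind divided by $(\varphi-z)/r$. As $\Gamma$ is symmetric about $z$, we may replace it by its even part about $z$ in both the sum and the integral. The even part is smooth, and the same bound follows. A large $N$ gives \eqref{eq:pieces}.

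Let $i=i_0$. If $z<\frac18$, the integrand is smooth and $\pi$-periodic, with derivatives $\OO(h^{-d})$, and the error is $\OO(h^N)$ for every $N$. If $z\ge\frac18$, the integrand has the form $H(\sin^2\varphi,\sin^2z)/(\sin^2\varphi-\sin^2z)$, with $H$ smooth on $[0,1]\times[\sin^2\frac18,1]$ uniformly in $h$. Subtracting $H(\sin^2z,\sin^2z)$ from the numerator leaves a smooth $\pi$-periodic function, for which the error is again $\OO(h^N)$. For the subtracted term we use
\[
\frac1{\sin^2\varphi-\sin^2z}=\frac{\cot(\varphi-z)-\cot(\varphi+z)}{\sin2z},\quad z<\frac\pi2 .
\]
Its integral over a period vanishes, which also shows that $I$ is smooth up to $x=1$. Its sum over a period vanishes because $\varphi\pm z$ runs through $h(\mathbb Z+\frac12)$ modulo $\pi$. For $z=\pi/2$ we have instead
\[
-\frac h2\sum_{\varphi\in\Gamma\cap[0,\pi)}\frac1{\cos^2\varphi}=-\frac{\pi^2}{2h},\qquad H(1,1)=\frac2q\,\rho_1\sqrt{2q}\,\sigma(g),
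\]
and the product of these numbers is the extra term in \eqref{eq:quadrature}. This proves \eqref{eq:pieces}, and hence \eqref{eq:quadrature}.

Finally, for fixed $i$ and $a$, the rescaled $i$th integrand converges with its derivatives to that of $c\,qu^{q\alpha-1}\rho(u^q/a^q)$. So \eqref{eq:limit} follows from \eqref{eq:pieces} by dominated convergence.
\end{proof}

We apply the lemma first to the system \eqref{eq:scheme} and then to its transpose.

\begin{corollary}\label{cor:primal}
Let $g\in\cA^\alpha$, $\alpha>0$, solve $\cP g=\pi xf$, and put $\tau_k=(\bP\bar b(g))_k-\pi x_kf(x_k)$. Then
\begin{equation}\label{eq:tau}
|\tau_k|\le Ch^{q\alpha}k^{-qm},\qquad|\tau_k-\tau_{k+1}|\le Ch^{q\alpha}k^{-qm-1}\quad(k<n).
\end{equation}
If $b$ solves \eqref{eq:scheme} with $R=0$ and $e=b-\bar b(g)$, then $\bP e=-\tau$ and
\begin{equation}\label{eq:siferror}
\sigma_n-\sigma(g)=\ell\cdot e+\OO(h^{1+q(\alpha+m)}).
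\end{equation}
\end{corollary}
\begin{proof}
Take $\rho(\xi)=p(1/\xi)$, for which $l=m$ and $\rho_1=1$; for $x_1=0$ take $\rho=\kappa$. This gives the first bound, and the case $x=1$ gives \eqref{eq:siferror} for $\varepsilon_1=\frac12$. For $\varepsilon_1=0$, \eqref{eq:siferror} holds without remainder.

For the second bound we may assume that $k\ge2$. Split $\rho$ into a multiple of $\xi^m$ and a remainder $\OO(\xi^{m+1})$. The remainder contributes $\OO(h^{q\alpha}k^{-qm-q})$ to $\tau_k$. The first part contributes $x_k^{-m}$ times a number which is independent of $k$ and is $\OO(h^{q(\alpha+m)})$. It remains to note that $q\ge1$ and $|x_k^{-m}-x_{k+1}^{-m}|\le C(kh)^{-qm}/k$.
\end{proof}

\begin{corollary}\label{cor:dual}
For $u\in\cA^\lambda$ and $\omega_j$ as in \eqref{eq:omega},
\[
(\bP^T\bar w(u))_j=\cP^*u(t_j)+\pi^2\sigma(u)\ell_j+\OO(h^{q\lambda}\omega_j),
\]
where $\cP^*u(1)$ means the limit from the left. Moreover,
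\[
\sum_{i\le k}|\bar w_i(u)|\le Ch^{q\lambda}\Lambda_k,\qquad\Lambda_k:=\sum_{i=1}^ki^{q\lambda-1}.
\]
\end{corollary}
\begin{proof}
By (ii), $P(x,t)=\kappa-\rho(x/t)$ with $\rho(\xi)=p(1/\xi)$. Apply Lemma \ref{lem:quadrature} to both terms, with the two grids interchanged, and recall that $\lambda>0$ if $\kappa>0$. The error is $\OO(h^{q\lambda}(\kappa+j^{-qm}))$. This is $\OO(h^{q\lambda}\omega_j)$, because $\omega_j\ge\kappa$, while for $\kappa=0$ we have $x_1/t_j\asymp j^{-q}$ and $p(\xi)\ge\xi^m/C$ on $(0,1)$.

If $\varepsilon_1=0$, then $\pi^2\sigma(u)\ell_j$ is the extra term in \eqref{eq:quadrature}. If $\varepsilon_1=\frac12$, the rule has the additional node $x=1$, whose contribution $\bar h\sigma(u)P(1,t_j)=-\pi^2\sigma(u)\ell_j$ is moved to the right-hand side. The last assertion follows from $|\bar w_i(u)|\le Ch(ih)^{q\lambda-1}$.
\end{proof}

\section{Stability and rate of convergence}\label{sec:rate}
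The error in Corollary \ref{cor:dual} is not relatively small near the origin. It is, however, bounded by a multiple of the column sums of $\bM$, so it can be absorbed by adding a constant vector. This gives the stability estimate.

\begin{theorem}\label{thm:stability}
Let $\theta>\lambda$. For every $n\ge2$ and $b\in\mathbb R^n$, with $F=\bP b$ and $F_{n+1}=0$,
\begin{equation}\label{eq:stability}
\sum_{j=1}^n(t_j^\theta+\ell_j)|b_j|\le Ch^{q\lambda}\sum_{k=1}^n\Lambda_k|F_k-F_{k+1}| .
\end{equation}
\end{theorem}
\begin{proof}
Let $u=v_\theta+v/\pi^2$ and $Y_k=C_0h^{q\lambda}+\sum_{i\le k}\bar w_i(u)$. By \eqref{eq:omega}, \eqref{eq:parts}, Lemma \ref{lem:adjoint} and Corollary \ref{cor:dual}, we can choose $C_0$ independently of $n$ so that
\[
(\bM^TY)_j\ge t_j^\theta+\ell_j,\qquad|Y_k|\le Ch^{q\lambda}\Lambda_k .
\]
Since $\bM^{-1}\ge0$, we have $|b|\le\bM^{-1}|\bM b|$. Taking the scalar product with the nonnegative vector $\bM^TY$ gives $(\bM^TY)\cdot|b|\le Y\cdot|\bM b|$, which implies \eqref{eq:stability}.
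\end{proof}

We can now prove the main result. Put
\begin{equation}\label{eq:nu}
\nu=q(\lambda+\mu).
\end{equation}

\begin{theorem}\label{thm:main}
Let $K$ be admissible with $\lambda<1$. Suppose that $R=0$, or that \eqref{eq:problem} with $f=0$ has only the trivial solution in $\cA^\mu$. Then \eqref{eq:problem} has a unique solution $g\in\cA^\mu$ for every $f\in C^\infty[0,1]$. The system \eqref{eq:scheme} has a unique solution $b$ for all large $n$, and for all $n$ if $R=0$. For every $\theta>\lambda$ and $\eta\in(0,1)$ there are $C$ and $r$ such that $e=b-\bar b(g)$ satisfies
\begin{equation}\label{eq:main}
|\sigma_n-\sigma(g)|+\sum_{j=1}^nt_j^\theta|e_j|+\max_{t_j\ge\eta}\frac{|e_j|}h\le Cn^{-\nu}\|f\|_{C^r}.
\end{equation}
\end{theorem}
\begin{proof}
We first take $R=0$ and $g=Sf$, and we omit the factor $\|f\|_{C^r}$ from the estimates. The discrete system is uniquely solvable by Theorem \ref{thm:comparison}. Since $\Lambda_k\le Ck^{q\lambda}\log(k+1)$ and $\lambda<m$, \eqref{eq:tau} and \eqref{eq:stability} give
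\begin{equation}\label{eq:l1}
\sum_j(t_j^\theta+\ell_j)|e_j|\le Ch^\nu\Big(\sum_{k<n}\Lambda_kk^{-qm-1}+\Lambda_nn^{-qm}\Big)\le Ch^\nu .
\end{equation}
Together with \eqref{eq:siferror}, this bounds the first two terms in \eqref{eq:main}. The same argument applies to any solution $g\in\cA^\alpha$, $\alpha>0$, of $\cP g=0$. In that case $b=0$, so $\int_0^1|g|\,dt=\lim\sum_jt_j|\bar b_j(g)|=0$. This proves uniqueness.

We turn to the nodal errors, for which we may assume that $n$ is large. The node $t_n=1$, if present, is covered by \eqref{eq:l1}, so fix $i$ with $\eta\le t_i<1$. Let $u(x)=\zeta(x)\sqrt{1-x}$, where $\zeta\ge0$ is smooth, vanishes on $[0,\eta/4]$ and equals $1$ on $[\eta/2,1]$. If $\phi$ is smooth on $[\eta/4,1]$, then $u\phi$ lies in every $\cA^\alpha$ and $\sigma(u\phi)=0$. By Lemma \ref{lem:quadrature},
\begin{equation}\label{eq:hilbert}
\sum_k\frac{\bar w_k(u)\phi(x_k)}{t_j-x_k}=I_\phi(t_j)+\OO(h^2),\quad t_j\ge\eta/8,
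\end{equation}
where $I_\phi$ is smooth on $[\eta/8,1]$ and all bounds depend on finitely many derivatives of $\phi$. Put $y_k=\bar w_k(u)/(t_i-x_k)$ and $N=\bP^Ty$, so that $N\cdot e=-y\cdot\tau$. We claim that
\begin{equation}\label{eq:N}
|N_j|\le Ct_j^m\quad(j\ne i),\qquad N_i\ge\frac1{Ch}.
\end{equation}

For $t_j<\eta/8$, use \eqref{eq:hilbert} at $t_i$ with $\phi=P(\cdot,t_j)$, whose derivatives are $\OO(t_j^m)$. For $t_j\ge\eta/8$, write $P(x,t_j)$ as $x/(t_j-x)$ plus a smooth function; the latter contributes $\OO(1)$ to $N_j$. If $j\ne i$, partial fractions show that the former contributes a divided difference at $t_i,t_j$ of the left-hand side of \eqref{eq:hilbert}, with $\phi=-x$. This is $\OO(1)$ because $|t_i-t_j|\ge h^2/C$. If $j=i$, it contributes $\sum_k\bar w_k(u)x_k/(t_i-x_k)^2$. All these terms are nonnegative. The term $k=i$ is at least $1/(Ch)$, because $\bar w_i(u)\asymp h\cos^2(a_ih)$ and $t_i-x_i\le Ch\cos(a_ih)$. This proves \eqref{eq:N}.

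On the support of $y$ we have $|t_i-x_k|\ge h|i-k+\frac12|\cos(a_kh)/C$, so $\sum_k|y_k|\le C\log n$. There we also have $|\tau_k|\le Ch^{q(\mu+m)}$. Hence \eqref{eq:l1} with $\theta=m$ gives
\[
\frac{|e_i|}h\le C\sum_jt_j^m|e_j|+Ch^{q(\mu+m)}\log n\le Ch^\nu .
\]
This completes the case $R=0$.

For general $R$, let $S_nf$ denote the solution of \eqref{eq:scheme} with $R=0$, and define
\[
Tf=\frac1\pi\int_0^1R(\cdot,t)\,Sf(t)\frac{dt}t,\qquad T_nf=\frac1\pi\sum_jR(\cdot,t_j)(S_nf)_j .
\]
Every $x$-derivative of $R$ is $\OO_*(t)$. We use \eqref{eq:l1} with $\theta=1$, and Lemma \ref{lem:quadrature} with $\rho=1$ and $\alpha=\mu+1$. They show that, for large enough $r$, $T$ extends to $C^r[0,1]$ and $\|T_n-T\|_{C^r\to C^r}\le Ch^\nu$.

The operator $T$ maps $C^r$ continuously into $C^\infty$, so it is compact. If $\phi+T\phi=0$, then $\phi$ is smooth and $S\phi$ solves the homogeneous equation \eqref{eq:problem}, whence $\phi=0$. Thus $I+T$ is invertible, and so is $I+T_n$ for large $n$. The smooth functions $f^*=(I+T)^{-1}f$ and $f_n^*=(I+T_n)^{-1}f$ satisfy $\|f^*_n-f^*\|_{C^r}\le Ch^\nu$. The unique solutions of \eqref{eq:problem} and \eqref{eq:scheme} are $g=Sf^*$ and $b=S_nf^*_n$, and \eqref{eq:sigman} is the approximation belonging to $R=0$ and $f_n^*$. We obtain \eqref{eq:main} by applying the case $R=0$ to $f_n^*$ and the continuity of $S$ to $f_n^*-f^*$.
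\end{proof}

\begin{remark}
The last term in \eqref{eq:main} is comparable to the largest error in the computed values of $\sqrt{1-t}\,B(t)$ at the nodes in $[\eta,1]$. Since $t_1\asymp n^{-q}$, the second term also gives convergence on the whole interval: $\sum_j|e_j|=\OO(n^{-q\mu+\delta})$ for every $\delta>0$.
\end{remark}

\section{The leading error term and extrapolation}\label{sec:extrapolation}
In this section $R=0$. Near the origin, $\bP$ converges entrywise to the infinite matrix
\[
\bP^\infty_{kj}=p\big(a_k^q/(j-\varepsilon_0)^q\big),\quad j,k\ge1 .
\]
The leading error term is governed by a nonnegative left null vector of this matrix.

\begin{lemma}\label{lem:W}
Let $\bP^Tw=\ell$. For every $k$ the limit $W_k=\lim_{n\to\infty}h^{-q\lambda}w_k$ exists and does not depend on $\varepsilon_1$. The sequence $W$ is nonnegative, is not identically zero, and satisfies
\begin{equation}\label{eq:null}
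\sum_{k=1}^\infty W_k\bP^\infty_{kj}=0,\quad j\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\ \sup_n\ h^{-q\lambda}\sum_{k>L}|w_k|k^{-qm}=0 .
\end{equation}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:comparison}, $w\ge0$. Let $Y$ and $\bar Y$ be the vectors of partial sums of $w$ and of $\bar w(v)/\pi^2$. Corollary \ref{cor:dual} says that $|\bM^T(Y-\bar Y)|\le Ch^{q\lambda}\bM^T\mathbf 1$. Since $\bM^{-1}\ge0$, it follows that
\begin{equation}\label{eq:Ybound}
|Y_k-\bar Y_k|\le Ch^{q\lambda}.
\end{equation}
In particular $Y_k\le Ch^{q\lambda}\Lambda_k$, and summation over dyadic blocks gives \eqref{eq:tight}.

It also follows that every subsequence of $h^{-q\lambda}w$ has an entrywise convergent subsequence. Let $W$ be its limit. For fixed $j$ we have $\bP_{kj}=\OO(k^{-qm})$ uniformly in $n$, and $\ell_j=\OO(h^{1+qm})$. Hence \eqref{eq:tight} lets us pass to the limit in $\bP^Tw=\ell$, which gives \eqref{eq:null}. By \eqref{eq:Ybound} and Lemma \ref{lem:weight}, the partial sums of $W$ satisfy
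\[
Z_k=\frac{qv_0}{\pi^2}\sum_{i=2}^ka_i^{q\lambda-1}+\OO(1).
\]
They tend to infinity, so $W\ne0$.

Let $Z'$ be the partial sums of another such limit, for either value of $\varepsilon_1$. Let $\delta>0$ and $X=(1+\delta)Z-Z'$. Then $X_k\to\infty$, so $X$ attains its minimum at some index $j$. Put $\bM^\infty_{kj}=\bP^\infty_{kj}-\bP^\infty_{k+1,j}$, which is negative for $k\neq j$. Summation by parts in \eqref{eq:null} is allowed since $\Lambda_kk^{-qm}\to0$, and it gives
\[
0=\sum_k\bM^\infty_{kj}X_k\le X_j\sum_k\bM^\infty_{kj}=X_j\bP^\infty_{1j}.
\]
As $\bP^\infty_{1j}>0$, we have $X\ge0$. Letting $\delta\to0$ gives $Z'\le Z$, and by symmetry $Z'=Z$.
\end{proof}

Define the limiting quadrature errors
\begin{equation}\label{eq:Ek}
\cE_k=\lim_{i\to\infty}\Big(\sum_{u=j-\varepsilon_0,\ j\ge1}-\int_0^\infty du\Big)\chi(2^{-i}u)\,qu^{q\mu-1}p(a_k^q/u^q).
\end{equation}

\begin{theorem}\label{thm:asymptotic}
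Let $R=0$, and suppose that $\kappa>0$ or $\lambda^*>1$. Then
\begin{equation}\label{eq:asymptotic}
\sigma_n-\sigma=\gamma\,c(f)\Big(\frac\pi{2n}\Big)^\nu+o(n^{-\nu}),\qquad\gamma=-\sum_{k=1}^\infty W_k\cE_k,
\end{equation}
where $c(f)$ is defined by \eqref{eq:leading}. The constant $\gamma$ depends only on $K$, $q$ and $\varepsilon_0$.
\end{theorem}
\begin{proof}
By \eqref{eq:siferror}, $\sigma_n-\sigma=-w\cdot\tau+o(h^\nu)$. For fixed $k$, Lemma \ref{lem:W}, \eqref{eq:leading} and \eqref{eq:limit} give $h^{-\nu}w_k\tau_k\to c(f)W_k\cE_k$. The tails of the sum are uniformly small by \eqref{eq:tau} and \eqref{eq:tight}. Finally, $h\sim\pi/(2n)$.
\end{proof}

\begin{corollary}
Under the same assumptions, one step of Richardson extrapolation removes the leading error term:
\[
\frac{2^\nu\sigma_{2n}-\sigma_n}{2^\nu-1}=\sigma+o(n^{-\nu}).
\]
\end{corollary}

\section{Examples}\label{sec:examples}
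We now verify the hypotheses for the classical crack problems and show that $\gamma\ne0$ in two of them. For $q=2$ and $a=a_k>0$, let $F(u)=2u^{2\mu-1}p(a^2/u^2)$ be the function in \eqref{eq:Ek}. In the first two examples, $F$ is analytic in the sector $|\arg u|<\pi/2$ apart from a simple pole at $a$. It is $\OO(|u|)$ at the origin and decays like a negative power at infinity, so the smooth cutoff may be replaced by a sharp one. We then have the Abel--Plana formula
\begin{equation}\label{eq:plana}
\cE_k=\pm2\re\int_0^{\infty e^{i\pi/4}}\frac{F(u)\,du}{e^{-2\pi iu}\mp1},
\end{equation}
with the upper signs for $\varepsilon_0=0$ and the lower signs for $\varepsilon_0=\frac12$. It is obtained by integrating $F(u)\cot\pi(u+\varepsilon_0)$ around the sector $|\arg u|\le\pi/4$. The pole at $a$ is cancelled by a zero of the cotangent, and the mean of the integrals of $F$ along the upper and lower paths is the principal value.

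\begin{example}[The edge crack]
For the kernel \eqref{eq:edge} we have $\kappa=0$, $m=2$ and
\[
p(\xi)=\frac{8\xi^2}{(1-\xi)(1+\xi)^3},\qquad p'(\xi)=\frac{4\xi}{(1-\xi^2)^2}+\frac{12\xi}{(1+\xi)^4}.
\]
So $K$ is admissible and $\lambda=0$. By \eqref{eq:mellinp},
\[
\Psi(s)=2\pi s\,\frac{s^2-\sin^2(\pi s/2)}{\sin\pi s},\qquad\Psi(1)=-4 .
\]
Suppose that $\sin(\pi s/2)=\pm s$ with $s=s_1+is_2$, $0<s_1<2$ and $s_2>0$. The real part, $\sin(\pi s_1/2)\cosh(\pi s_2/2)=\pm s_1$, forces the plus sign and $s_1>1$. The imaginary part, $\cos(\pi s_1/2)\sinh(\pi s_2/2)=s_2$, is then impossible. Hence $\lambda^*=2$, $\mu=1$, $\nu=q$ and $c(f)=\pi f(0)/4$.

We claim that $\gamma>0$ for $q=2$. Write $\cE_k=a^2D(a)$ with $a=k-\frac12$, and note that
\[
\frac{F(u)}{a^2}=\frac{16a^2u^5}{(u^2-a^2)(u^2+a^2)^3},\qquad\bP^\infty_{k1}=a^2K(a^2,1).
\]
On the ray in \eqref{eq:plana} we have $|u^2\pm a^2|\ge a^2$. So for $a\ge\frac32$,
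\[
|D(a)|\le\frac{32}{a^6}\int_0^\infty\frac{r^5\,dr}{e^{\sqrt2\pi r}-1}=\frac{32}{63a^6},\qquad
-K(a^2,1)=\frac{8a^{-6}}{(1-a^{-4})(1+a^{-2})^2}>\frac{3.8}{a^6}.
\]
For $a=\frac12$ we have $K(\frac14,1)=\frac{512}{375}$ and $F(j)/a^2\le4j^{-3}$, while the integral of $F/a^2$ is $-\Psi(1)=4$. Hence
\[
D(\tfrac12)\le\tfrac{1024}{375}+4\sum_{j\ge2}j^{-3}-4<-0.46 .
\]
In both cases $\cE_k+\frac16\bP^\infty_{k1}<0$. By Lemma \ref{lem:W},
\[
\gamma=-\sum_kW_k\big(\cE_k+\tfrac16\bP^\infty_{k1}\big)>0 .
\]
Thus both classical methods for the edge crack satisfy
\[
\sigma_n-\sigma=\frac{\pi^3\gamma f(0)}{16n^2}+o(n^{-2}),\qquad\gamma>0,
\]
and their order is exactly two whenever $f(0)\neq0$. As an illustration, for $f=1$ the Lobatto--Chebyshev method gives $\sqrt2\,\sigma_n\approx1.193,\ 1.171,\ 1.150$ for $n=1,2,3$. The limit is Koiter's value $1.1215\ldots$ \cite{koiter}.
\end{example}

\begin{example}[A crack ending on an interface, antiplane shear]
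Here
\[
K(x,t)=\frac1{t-x}+\frac\beta{t+x},\qquad p(\xi)=\frac1{1-\xi}-\frac\beta{1+\xi},\qquad|\beta|<1 .
\]
The kernel is admissible, with $\kappa=1-\beta$, $m=1$ and $\Psi(s)=\pi s(\cos\pi s-\beta)/\sin\pi s$. So $\cos\pi\lambda=\beta$, and $\nu=4\lambda$ for $q=2$.

Let $q=2$ and $0<\beta<1$, so that $0<\lambda<\frac12$. Put $s=2\lambda+1$ and $d(y)=1/(e^{2\pi y}\mp1)$. We turn the ray in \eqref{eq:plana} onto the imaginary axis, where it meets the pole $ia$, and obtain
\[
\pm\cE_k=4\beta\int_0^\infty\frac{y^sd(y)}{a^2+y^2}\,dy+4\beta^2\int_0^\infty\frac{y^sd(y)}{a^2-y^2}\,dy+2\pi\beta\sin(\pi\lambda)a^{2\lambda}d(a).
\]
The second integral equals
\[
a^{s-1}\int_0^1\frac{y^sd(ay)-y^{-s}d(a/y)}{1-y^2}\,dy .
\]
We have $-a(\log d)'\ge\pi$, since $a\ge\frac12$ for the upper sign and $a\ge1$ for the lower sign. Therefore, for $0<y<1$,
\[
\log\frac{d(ay)}{d(a/y)}\ge\pi\Big(\frac1y-y\Big)\ge2\pi\log\frac1y>2s\log\frac1y,
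\]
and the integral is positive. Thus $\pm\cE_k>0$ whenever $a_k>0$. If $\varepsilon_0=\frac12$, then $a_1=0$ and $\cE_1$ is the error of the midpoint rule for the strictly convex function $2\kappa u^{2\lambda-1}$, so $\cE_1<0$ as well.

It follows that $\gamma<0$ for $\varepsilon_0=0$ and $\gamma>0$ for $\varepsilon_0=\frac12$. Since $c(1)<0$, the error for a uniform load has exact order $n^{-4\lambda}$. Moreover, for large $n$ the Gauss--Chebyshev value lies below $\sigma$ and the Lobatto--Chebyshev value lies above it.
\end{example}

\begin{example}[A crack ending on an interface, opening mode]
Let $\varrho>0$ be the ratio of the shear modulus of the uncracked material to that of the cracked one. Let $\varkappa_1,\varkappa_2\in[1,3]$ be the Kolosov constants of the cracked and the uncracked material. The kernel of Cook and Erdogan \cite{ce} is
\begin{gather*}
K(x,t)=\frac1{t-x}+\frac{A'-3A}{2(t+x)}+\frac{6Ax}{(t+x)^2}-\frac{4Ax^2}{(t+x)^3},\\
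A=\frac{1-\varrho}{1+\varrho\varkappa_1},\qquad A'=\frac{\varkappa_2-\varrho\varkappa_1}{\varkappa_2+\varrho}.
\end{gather*}
Here $\kappa=1-(A+A')/2>0$. With $y=4xt/(t+x)^2$ we find
\[
-(t+x)^2\partial_tK=d_0+\frac y{1-y}+3Ay,
\]
which is symmetric in $x$ and $t$, where
\[
d_0=1+\frac{A'-3A}2=\frac{\varrho(1+\varkappa_1)}2\Big(\frac3{1+\varrho\varkappa_1}-\frac1{\varrho+\varkappa_2}\Big)>0 .
\]
Positivity for $0\le y<1$ is clear if $A\ge-\frac13$. Otherwise $u=-3A\in(1,3)$, and the minimum of $y/(1-y)-uy$ is $-(\sqrt u-1)^2$. Since $A'>-\varkappa_1>-3/u$, and $u/2+3/(2u)\le2\le2\sqrt u$, we have
\[
d_0>1+\frac u2-\frac3{2u}\ge(\sqrt u-1)^2 .
\]
So $K$ is admissible, with $m=1$, for every pair of materials. Theorems \ref{thm:main} and \ref{thm:asymptotic} apply with $\nu=2q\lambda$, where $\lambda\in(0,1)$ is the root of
\[
\cos\pi\lambda+2A\lambda^2=\frac{A+A'}2 .
\]
In particular, the classical methods converge at the rate $\OO(n^{-4\lambda})$.
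\end{example}

\section{Conclusion}\label{sec:conclusion}
We have shown that the unmodified Gauss--Chebyshev and Lobatto--Chebyshev methods are stable and convergent for admissible generalized Cauchy kernels. Their rates are $\OO(n^{-2})$ for the edge crack and $\OO(n^{-4\lambda})$ for a crack ending perpendicularly on an interface. The first rate is exact whenever $f(0)\ne0$, and the second is attained in antiplane shear for every $\lambda<\frac12$. The leading error term can be removed by extrapolation, and grading the points gives any prescribed order.

Two related questions are not settled here. For Gauss--Jacobi points we have proved only unique solvability. Inclined cracks lead to coupled systems, to which the scalar comparison principle does not apply.

\end{document}
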